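\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{theoremA}{Theorem}
\numberwithin{equation}{section}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Cent}{\mathrm{Cent}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[KMS states and branching graphs with arbitrary weights]{KMS States of Diagonal Flows and Central Measures on Branching Graphs with Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sato identified the quantized characters of the inductive system of $U_q(N)$ with Gorin's central measures on the Gelfand--Tsetlin graph, whose level weights form a geometric progression. We allow an arbitrary sequence $x=(x_i)$ of positive weights and all four series of classical groups, and we determine all extremal points of the resulting simplex. If $\sum_i\min(x_i,x_i^{-1})$ diverges, they are the multiplicative states given by Edrei--Voiculescu functions. If it converges, they are parametrized by the dominant weights of a root system of infinite rank. This classifies the quantized characters of every diagonal flow at every inverse temperature. The main tool is a pair of covariance estimates for Schur polynomials.
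\end{abstract}

\maketitle

\section{Introduction}
\subsection{Preface}
The extremal characters of $U(\infty)$ are the functions $U\mapsto\det\Phi(U)$, where $\Phi$ runs over an explicit family with countably many real parameters. This is the Edrei--Voiculescu theorem \cite{Edrei,Voiculescu,VK,Boyer1}; see \cite{Boyer2,OO} for $SO(\infty)$ and $Sp(\infty)$. It also describes the extremal central measures on the paths of the Gelfand--Tsetlin graph. Gorin \cite{Gorin} weighted the levels of this graph by a geometric progression and found an answer of a different nature: the extremal measures are then indexed by nondecreasing sequences of integers. Sato \cite[Theorem 3.1]{Sato} showed that Gorin's measures correspond to the quantized characters of the inductive system of $U_q(N)$. These are KMS states for a flow on the Stratila--Voiculescu AF-algebra of $U(\infty)$.

In \cite[Appendix B]{Sato} it is suggested that other flows on the same algebra be viewed as other deformations of the graph. In this paper we solve the classification problem for all flows coming from the maximal torus. We find that the two known kinds of answer are the only ones, and we locate the exact border between them.

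\subsection{Concept of $x$-characters}\label{S:concept}
Let $G_N$ be one of the series $U(N)$, $SO(2N+1)$, $Sp(N)$, $SO(2N)$, called types A, B, C, D. The Stratila--Voiculescu AF-algebra $\mathfrak A$ is the $C^*$-algebra generated by the group algebras $C^*(G_N)$ inside the inductive limit of the group von Neumann algebras $W^*(G_N)$; see \cite[Section 2.4]{Sato}.

Let $x=(x_i)_{i\ge1}$ be a sequence of positive numbers. We regard $(x_1,\dots,x_N)$ as a point of the complexified maximal torus of $G_N$. It acts on an irreducible representation $(\pi_\nu,V_\nu)$ by a positive operator $\pi_\nu(x)$. The automorphisms $\mathrm{Ad}\,\pi_\nu(x)^{\sqrt{-1}t}$ are compatible with the inclusions, because the last coordinate circle of $G_N$ commutes with $G_{N-1}$. They define a \emph{diagonal flow} $\tau^x$ on $\mathfrak A$. Following \cite{Sato}, we call a state on $\mathfrak A$ an \emph{$x$-character} if it is $\tau^x$-KMS at inverse temperature $-1$ and has norm $1$ on every $C^*(G_N)$. We denote the set of $x$-characters by $\Ch(x)$.

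Replacing the inverse temperature $-1$ by $\beta$ amounts to replacing $x_i$ by $x_i^{-\beta}$, so all temperatures are included. The ordinary characters correspond to $x_i=1$. The density matrices of $U_q(N)$ computed in \cite[Section 3.1]{Sato} are scalar multiples of $\pi_\nu(x)$ with $x_i=q^{-2(i-1)}$, so this choice gives the quantized characters of \cite{Sato}.

\subsection{Main results and connections with other works}
Put
\[
\varepsilon_i:=\min(x_i,x_i^{-1}),\qquad S(x):=\sum_{i\ge1}\varepsilon_i .
\]
An \emph{Edrei--Voiculescu function} is a Laurent series
\begin{equation}\label{EV}
\Phi(z)=\sum_{r\in\Z}\varphi_rz^r=Cz^de^{\gamma^+z+\gamma^-/z}\prod_{l\ge1}\frac{(1+b_l^+z)(1+b_l^-/z)}{(1-a_l^+z)(1-a_l^-/z)}
\end{equation}
that converges at some positive point. Here $C>0$, $d\in\Z$, the other parameters are nonnegative and summable, and the denominators are expanded as geometric series. It converges at $y>0$ exactly when $a_l^-<y<1/a_l^+$ for all $l$. For the unitary groups our result reads as follows.

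\begin{theoremA}
For every positive sequence $x$, the set $\Ch(x)$ is affinely homeomorphic to the simplex of central measures on the Gelfand--Tsetlin graph with level weights $x_i$.
\begin{itemize}
\item[(1)] If $S(x)=\infty$, its extremal points are parametrized by the Edrei--Voiculescu functions that converge at every $x_i$, taken up to a scalar. Their generating functions are $\prod_i\Phi(z_i)/\Phi(x_i)$.
\item[(2)] If $S(x)<\infty$, its extremal points are parametrized by the integer sequences $\theta$ such that $\theta_i\ge\theta_j$ whenever $x_i>x_j$, or $x_i=x_j$ and $i<j$.
\end{itemize}
\end{theoremA}

The same dichotomy holds in types B, C, D, and the parametrizations are homeomorphisms; see Theorem \ref{main}. No monotonicity or regularity of $x$ is assumed.

To our knowledge, the classification was previously known for constant sequences and for geometric progressions. Besides the papers cited above, see \cite{Petrov,GP} for other proofs of Gorin's theorem. The closest work is that of Cuenca and Gorin \cite{CG}; see also \cite{SatoBCD}. They treat two-sided progressions in type A, and $x_i=q^{-(i-1+\epsilon)}$ with $\epsilon=\frac12,1,0$ in types B, C, D. (In type D they add twin characters together, whereas we keep them apart.) Their proofs rest on a label--variable duality that is special to geometric progressions. Our proof of (2) does not use these results. Our proof of (1) uses the Edrei--Voiculescu theorem as an input.

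For general $x$, the KMS states attached to $\Phi(z)=1+z$ were studied by Stratila and Voiculescu \cite{SV}. The series $S(x)$ is also known from Lauritzen's work \cite{Lauritzen}: its divergence is equivalent to the de Finetti property for weighted exchangeable $\{0,1\}$-valued sequences. See \cite{BCRT} for larger alphabets. Part (1) is a de Finetti theorem for $\Z$-valued sequences, but it does not follow from weighted exchangeability alone. For instance, if $x_i=1/i$, Lauritzen's criterion shows that the de Finetti property fails for $\{0,2\}$-valued sequences. What makes (1) true is Schur positivity, which we exploit through correlation inequalities. The Macdonald deformations in \cite{Cuenca,Olshanski} and the position-dependent weights in \cite{Assiotis} go in other directions and are not treated here.

\subsection{Organization of the paper}
Section 2 contains what is common to the four series. Section 3 proves the covariance estimates and settles type A. Section 4 reduces types B, C, D to type A. Section 5 states and proves the main theorem.

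\section{General theory}
\subsection{Weighted branching graphs}
In types B, C, D we assume that $x_i\ge1$. This loses nothing, since inverting any set of torus coordinates is induced by an automorphism of the inductive system.

The weight lattice of $G_N$ is $\Z^N$. Let $\Delta_N$ be its root system and $\Delta=\bigcup_N\Delta_N$. We declare $e_i-e_j$ positive if $x_i>x_j$, or if $x_i=x_j$ and $i<j$. The roots of the form $e_i+e_j$, $e_i$, $2e_i$ are also declared positive. Thus $x^\alpha\ge1$ for every positive root $\alpha$. We identify $\widehat G_N$ with the set of dominant weights for this choice, and put
\[
\Theta(x):=\{\theta\in\Z^{\mathbb N}:\langle\theta,\alpha\rangle\ge0\text{ for all positive }\alpha\in\Delta\},
\]
with the topology of coordinatewise convergence. The character of $V_\nu$ is $\ch_\nu(z)=\sum_mK_\nu(m)z^m$. In type A it is the Schur polynomial of the decreasing rearrangement of $\nu$. We write $\ch_\nu(x)$ for $\ch_\nu(x_1,\dots,x_N)$. For a finite set $J$ of indices, $G(J)$ denotes the group of the same type on the coordinates in $J$.

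The branching graph has $\widehat G_N$ as its $N$th level. Decompose $V_\nu$ under $G_{N-1}\times\mathbb T$. Each irreducible summand $V_\mu\otimes z^r$ gives an edge from $\mu$ to $\nu$ with \emph{label} $r$ and \emph{weight} $x_N^r$. For a path starting at level $0$, let $\lambda^{(N)}$ be its vertex at level $N$ and $m_N$ the label of its $N$th edge. The weight of a finite path is the product of the weights of its edges. Let $P_\nu$ be the probability measure on paths ending at $\nu$ that is proportional to the weight. Then
\[
P_\nu\big((m_1,\dots,m_N)=m\big)=K_\nu(m)x^m/\ch_\nu(x).
\]

A probability measure $P$ on infinite paths is \emph{central} if, given $\lambda^{(N)}=\nu$, the first $N$ edges have law $P_\nu$. The set of central measures is denoted by $\Cent(x)$. Convergence of central measures, or of a sequence $P_{\nu(N)}$ with $\nu(N)\in\widehat G_N$, means that the probabilities of cylinder sets converge to those of a probability measure. The limit is then central. We use the following standard facts on the ergodic method; see \cite{Dynkin} and \cite[Section 2.5]{Sato}.

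\begin{lemma}\label{L:erg}
Let $P$ be central.
\begin{itemize}
\item[(1)] $P$-almost surely $P_{\lambda^{(N)}}$ converges, and $P$ is the average of the limits.
\item[(2)] Conditioning $P$ on a tail event gives a central measure. The measure $P$ is extremal if and only if it is trivial on tail events.
\item[(3)] If $P$ is extremal and is the average of a random central measure $Q$, then $Q=P$ almost surely.
\item[(4)] $P$ is the barycenter of a unique probability measure on the extremal points.
\end{itemize}
\end{lemma}

\subsection{$x$-characters and central measures}
Put $\chi_\nu:=\mathrm{Tr}(\pi_\nu(x)\,\cdot\,)/\ch_\nu(x)$. The next proposition is proved by Sato's argument \cite[Section 2.5.2]{Sato}, which we recall.

\begin{proposition}\label{P:KMS}
The relations $\chi|_{C^*(G_N)}=\sum_\nu P(\lambda^{(N)}=\nu)\chi_\nu$ define an affine homeomorphism between $\Ch(x)$ and $\Cent(x)$.
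\end{proposition}
\begin{proof}
The only KMS state on $B(V_\nu)$ is $\chi_\nu$. So an $x$-character restricts to $\sum_\nu p_N(\nu)\chi_\nu$ on $C^*(G_N)$, where $p_N$ is a probability measure. This formula remains valid on $\sum_{n\le N}C^*(G_n)$, because $C^*(G_N)$ is an ideal there on which the state has norm $1$.

On a summand $V_\mu\otimes z^r$ the operator $\pi_\nu(x)$ equals $x_N^r\pi_\mu(x)$. Hence $\chi_\nu$ restricts to $\sum_\mu P_\nu(\lambda^{(N-1)}=\mu)\chi_\mu$, and the $p_N$ are the marginals of a unique central measure. Conversely, the marginals of a central measure give compatible normal KMS states on the $W^*(G_N)$, and hence an $x$-character. On both sides the topology is that of convergence of the numbers $p_N(\nu)$.
\end{proof}

\subsection{The law of the labels}
For a random sequence $(m_i)$ of integers put
\[
g_N(m):=x^{-m}\,\mathrm{Prob}\big((m_1,\dots,m_N)=m\big),\qquad m\in\Z^N .
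\]

\begin{lemma}\label{L:labels}
A probability measure on $\Z^{\mathbb N}$ is the law of the labels under a central measure if and only if every $g_N$ has the form $\sum_\nu c_\nu K_\nu$ with $c_\nu\ge0$. The central measure is then unique. A sequence of central measures, or of measures $P_{\nu(N)}$, converges if and only if the laws of $(m_1,\dots,m_n)$ converge to probability laws for every $n$.
\end{lemma}
\begin{proof}
A central measure gives $c_\nu=P(\lambda^{(N)}=\nu)/\ch_\nu(x)$. Let $W$ be the Weyl group and $\rho$ the half-sum of the positive roots. By Weyl's character formula, the coefficients in any such expansion are
\begin{equation}\label{Weyl}
c_\nu=\sum_{w\in W}\mathrm{sgn}(w)\,g_N(\nu+\rho-w\rho).
\end{equation}
This gives uniqueness. Conversely, given the expansions, $p_N(\nu):=c_\nu\ch_\nu(x)$ is a probability measure. The measure $p_{N+1}$ induces a measure on level $N$ with the same $g_N$, which equals $p_N$ by \eqref{Weyl}. So the $p_N$ define a central measure.

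For the last assertion, suppose that the laws of the labels converge, and let $g$ be the limit of the functions $g_n$. By \eqref{Weyl} the coefficients converge to some $c_\nu\ge0$. By Fatou's lemma $g':=g-\sum c_\nu K_\nu\ge0$. The function $g'$ is $W$-invariant and all its coefficients \eqref{Weyl} vanish. Therefore the product of $\sum g'(m)z^m$ and the Weyl denominator is zero. This series converges absolutely on the torus $|z_i|=x_i$, where the denominator is nonzero on a dense set. Hence $g'=0$, and the laws of $\lambda^{(n)}$ converge to a probability law. The converse is clear.
\end{proof}

\subsection{Product measures}
Up to rescaling the variable, the Edrei--Voiculescu theorem is the following statement.

\begin{theorem}[\cite{Edrei,Voiculescu,VK,Boyer1}]\label{T:EV}
Let $\Phi\ne0$ be a Laurent series with nonnegative coefficients that converges at some positive point. Then $\Phi(z_1)\cdots\Phi(z_N)$ is a nonnegative combination of rational Schur polynomials for every $N$ if and only if $\Phi$ has the form \eqref{EV}.
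\end{theorem}

Let $\mathcal E(x)$ be the set of Edrei--Voiculescu functions that converge at every $x_i$ and satisfy $\Phi(x_1)=1$. In types B, C, D we require in addition that $\Phi(z)=\Phi(1/z)$. We give $\mathcal E(x)$ the topology of convergence of the coefficients.

A nonnegative sequence is \emph{log-concave} if its support is an interval and $p_r^2\ge p_{r-1}p_{r+1}$. This property is preserved by convolutions and pointwise limits, so the coefficients of \eqref{EV} are log-concave.

\begin{lemma}\label{L:LC}
Let log-concave sequences $p^{(k)}$ converge pointwise to a nonzero summable sequence $p$. Then there are $C,c>0$ with $p^{(k)}_r\le Ce^{-c|r|}$ for all $r$ and all large $k$.
\end{lemma}
\begin{proof}
Choose $s$ with $p_{s+1}<p_s$. For some $c>0$ and all large $k$ we have $p^{(k)}_s>0$ and $p^{(k)}_{s+1}\le e^{-c}p^{(k)}_s$. By log-concavity, $p^{(k)}_{r+1}\le e^{-c}p^{(k)}_r$ for all $r\ge s$. The left tail is treated in the same way.
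\end{proof}

\begin{proposition}\label{P:prod}
For $\Phi\in\mathcal E(x)$ there is a unique central measure $P_\Phi$ under which the labels are independent with $P_\Phi(m_i=r)=\varphi_rx_i^r/\Phi(x_i)$. The map $\Phi\mapsto P_\Phi$ is a homeomorphism onto its image. If every central measure is a mixture of the $P_\Phi$, then this image is the set of extremal points.
\end{proposition}
\begin{proof}
In type A, existence follows from Lemma \ref{L:labels} and Theorem \ref{T:EV}.

In the other types $\Phi$ converges at $x_1^{\pm1}$, hence near the unit circle. Its poles are positive and its zeros are negative. Both are invariant under inversion, and the order of vanishing at $-1$ is even. Let $-1/b_l$ run over the zeros in $(-\infty,-1)$ and half of the zeros at $-1$, and put $\Psi_0(z)=\prod_l(1+b_lz)/\prod_l(1-a_l^+z)$. Then
\[
\Phi(z)=C'z^{d'}e^{\gamma^+z+\gamma^-/z}\,\Psi_0(z)\Psi_0(1/z),
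\]
and symmetry forces $d'=0$ and $\gamma^+=\gamma^-$. Thus $\Phi(z)=\Psi(z)\Psi(1/z)$, where $\Psi$ is an Edrei--Voiculescu function that converges at $1$. By Theorem \ref{T:EV}, $\prod_{i\le N}\Phi(z_i)$ is a nonnegative combination of Schur polynomials in $z_1^{\pm1},\dots,z_N^{\pm1}$, with an extra variable $1$ in type B. These are characters of $G_N$, so Lemma \ref{L:labels} applies.

The law of $m_1$ determines $\Phi$ continuously. Conversely, if $\Phi_k\to\Phi$, then $\Phi_k(x_i)\to\Phi(x_i)$ by Lemma \ref{L:LC}. So $P_{\Phi_k}\to P_\Phi$ by Lemma \ref{L:labels}.

Finally, suppose that every central measure is a mixture of the $P_\Phi$. By Lemma \ref{L:erg}(3), each extremal point is some $P_\Phi$. For the converse it suffices to show that $P_\Phi=\int P_\Psi\,d\mu(\Psi)$ implies $\mu=\delta_\Phi$. Write $\Psi=\sum\psi_rz^r$. Comparing $g_2$ gives $\int\psi_r\psi_s\,d\mu/\Psi(x_2)=\varphi_r\varphi_s/\Phi(x_2)$. Hence
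\[
\int(\psi_r\varphi_s-\psi_s\varphi_r)^2\,\frac{d\mu(\Psi)}{\Psi(x_2)}=0
\]
for all $r,s$. So almost every $\Psi$ is proportional to $\Phi$, and therefore equal to it.
\end{proof}

\subsection{Highest weights}\label{S:hw}
In this subsection $S(x)<\infty$. A \emph{window} is a nonempty set $J=\{i:M^{-1}\le x_i\le M\}$ with $M>1$. Windows are finite and exhaust $\mathbb N$. Put $J^+=\{i:x_i>M\}$, $J^-=\{i:x_i<M^{-1}\}$ and
\[
\ell(m):=\sum_{i\in J^+}m_i-\sum_{i\in J^-}m_i,\qquad \Sigma:=\{\alpha\in\Delta:\ell(\alpha)>0\}.
\]
Each $\alpha\in\Sigma$ is positive and satisfies $x^{-\alpha}<1$. Moreover $\sum_{\alpha\in\Sigma}x^{-\alpha}<\infty$. Indeed, in type A this sum is at most $(\sum_{i\notin J^-}x_i^{-1})(\sum_{j\notin J^+}x_j)$. In the other types it is at most $(\sum_{i\in J^+}x_i^{-1})(2+\sum_{j\in J}x_j+\sum_jx_j^{-1})$. Consequently
\[
\delta_J(n):=\sum_{\alpha\in\Sigma\setminus\Delta_n}x^{-\alpha}\longrightarrow0\qquad(n\to\infty).
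\]

The roots in $\Delta_N$ with $\ell(\alpha)=0$ define a Levi subgroup $L_N\subset G_N$. It is the product of a group of the given type on the coordinates in $J$ and unitary groups on the coordinates in $J^\pm$. Let $\mathfrak n_N^\pm$ be spanned by the root vectors for $\pm(\Sigma\cap\Delta_N)$, and let $V_\nu^{\rm top}\subset V_\nu$ be the subspace killed by $\mathfrak n_N^+$. This is the irreducible $L_N$-module of highest weight $\nu$. It is the sum of the weight spaces on which $\ell$ is maximal, and $V_\nu=\mathcal U(\mathfrak n_N^-)V_\nu^{\rm top}$. We denote its character by $\ch_\nu^{\rm top}$.

\begin{lemma}\label{L:PBW}
Let $N\ge n\ge\max J$ and $\nu\in\widehat G_N$.
\begin{itemize}
\item[(1)] If $z\in(0,\infty)^N$ and $z^{-\alpha}<1$ for all $\alpha\in\Sigma\cap\Delta_N$, then
\[
\ch_\nu^{\rm top}(z)\le\ch_\nu(z)\le\ch_\nu^{\rm top}(z)\prod_{\alpha\in\Sigma\cap\Delta_N}(1-z^{-\alpha})^{-1}.
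\]
\item[(2)] $P_\nu(\lambda^{(n)}|_J=\nu|_J)\ge1-\delta_J(n)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (1) follows from the Poincar\'e--Birkhoff--Witt theorem.

For (2) put $V':=\mathcal U(\mathfrak n_n^-)V_\nu^{\rm top}$. It is stable under the torus of $G_N$, and it is the $G_n$-module generated by $V_\nu^{\rm top}$. Each $L_n$-highest vector in $V_\nu^{\rm top}$ is killed by $\mathfrak n_n^+$, so it is $G_n$-highest. Its weight restricts to $\nu|_J$, since $V_\nu^{\rm top}$ is isotypic under $G(J)$. These vectors generate $V'$. Hence the probability in (2) is at least $\mathrm{Tr}(\pi_\nu(x)|_{V'})/\ch_\nu(x)$.

Now order a basis of $\mathfrak n_N^-$ so that the root vectors of $\mathfrak n_n^-$ come last. Then $V_\nu$ is spanned by the images of $V'$ under ordered monomials in the other root vectors. So this ratio is at least $\prod_{\alpha\in\Sigma\setminus\Delta_n}(1-x^{-\alpha})\ge1-\delta_J(n)$.
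\end{proof}

For $\theta\in\Theta(x)$, let $\Cent_\theta$ be the set of central measures under which $\lambda^{(N)}\to\theta$ coordinatewise almost surely. It is a face of $\Cent(x)$.

\begin{proposition}\label{P:hw}
Suppose that each $\Cent_\theta$ has at most one element. Then it has exactly one element $P_\theta$, and $\theta\mapsto P_\theta$ is a homeomorphism from $\Theta(x)$ onto the set of extremal points. A sequence $P_{\nu(N)}$ converges if and only if $\nu(N)$ converges coordinatewise to some $\theta$, and the limit is then $P_\theta$.
\end{proposition}
\begin{proof}
Suppose that $P_{\nu(N)}$ converges. Given a window $J$, fix $n\ge\max J$ with $\delta_J(n)<1/3$. The laws of $\lambda^{(n)}|_J$ converge in total variation, and by Lemma \ref{L:PBW}(2) they have an atom of mass greater than $2/3$ at $\nu(N)|_J$. So $\nu(N)|_J$ is eventually constant, and $\nu(N)$ converges. By Lemma \ref{L:erg}, $\lambda^{(N)}$ therefore converges almost surely under every central measure, and every extremal point lies in some $\Cent_\theta$.

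Suppose next that $\nu(N)\to\theta$. Fix a window $J$ and $i\in J$, and let $z$ be $x$ with $x_i$ replaced by $e^{\pm s}x_i$. For small $s>0$, Lemma \ref{L:PBW}(1) gives
\begin{equation}\label{tight}
\E_\nu\,e^{\pm sm_i}=\frac{\ch_\nu(z)}{\ch_\nu(x)}\le\frac{\ch_{\nu|_J}(z|_J)}{\ch_{\nu|_J}(x|_J)}\prod_{\alpha\in\Sigma}(1-e^sx^{-\alpha})^{-1}<\infty .
\end{equation}
The bound depends on $\nu$ only through $\nu|_J$. So each $m_i$ is tight along $P_{\nu(N)}$. By Lemma \ref{L:labels}, every subsequence has a convergent subsequence. Any limit $P$ satisfies
\begin{equation}\label{LLN}
P(\lambda^{(n)}|_J=\theta|_J)\ge1-\delta_J(n)\qquad(n\ge\max J)
\end{equation}
for every window, and so lies in $\Cent_\theta$. Thus $\Cent_\theta=\{P_\theta\}$ and $P_{\nu(N)}\to P_\theta$. Taking $\nu(N)=(\theta_1,\dots,\theta_N)$ shows that every $\theta$ occurs. The measure $P_\theta$ is extremal because $\Cent_\theta$ is a face.

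Finally, $P_\theta$ satisfies \eqref{LLN}, and by Fatou's lemma it satisfies the bound in \eqref{tight} with $\theta$ in place of $\nu$. The two arguments above therefore apply to sequences $P_{\theta(k)}$ as well. They show that $P_{\theta(k)}\to P_\theta$ if and only if $\theta(k)\to\theta$.
\end{proof}

\section{The case of unitary groups}
\subsection{Correlation inequalities}
In this subsection $\nu=(\nu_1\ge\dots\ge\nu_N)$ is a signature and $z\in(0,\infty)^N$. The random vector $m\in\Z^N$ has law $K_\nu(m)z^m/s_\nu(z)$. Permuting $z$ permutes $m$ in the same way. For $i\ne j$ put
\[
c_{ij}:=-\Cov(m_i,m_j)=-z_iz_j\,\partial_i\partial_j\log s_\nu(z).
\]
Since $m_1+\dots+m_N$ is constant,
\begin{equation}\label{sumrule}
\sum_{j\ne i}c_{ij}=\Var(m_i).
\end{equation}

We realize $m$ as $m_l=|\lambda^{(l)}|-|\lambda^{(l-1)}|$, where $\lambda^{(1)}\prec\dots\prec\lambda^{(N)}=\nu$ is a Gelfand--Tsetlin pattern of signatures with weight $w=z^m$. Patterns form a distributive lattice under entrywise maximum and minimum, and $w(T)w(T')=w(T\vee T')w(T\wedge T')$. Two classical inequalities therefore apply. The Ahlswede--Daykin inequality \cite{AD} states that $w(\mathcal A)w(\mathcal B)\le w(\mathcal A\vee\mathcal B)w(\mathcal A\wedge\mathcal B)$ for finite sets of patterns. The FKG inequality \cite{FKG} states that increasing functions of the random pattern have nonnegative covariance.

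Part (1) of the next lemma is known \cite{LPP}; see \cite{CP} for similar applications of \cite{AD}. Part (2) uses a device that goes back to Newman \cite{Newman}.

\begin{lemma}\label{L:FKG}
\begin{itemize}
\item[(1)] The law of each $m_i$ is log-concave.
\item[(2)] For $I\subset\{1,\dots,N\}$, $j\notin I$, $A\subset\Z^I$ and $B\subset\Z$,
\[
\big|\Cov\big(1_A(m|_I),1_B(m_j)\big)\big|\le\sum_{i\in I}c_{ij}.
\]
In particular $c_{ij}\ge0$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) We may take $i=1$. Let $p_r$ be the total weight of the patterns with top row $\nu$ and $\lambda^{(1)}=r$. It is positive exactly for $\nu_N\le r\le\nu_1$. Adding $1$ to all entries multiplies the weight by $Z=z_1\cdots z_N$. Let $\mathcal A$ consist of the patterns with top row $\nu+(1,\dots,1)$ and $\lambda^{(1)}=r$, and $\mathcal B$ of those with top row $\nu$ and $\lambda^{(1)}=r+1$. The Ahlswede--Daykin inequality gives $Zp_{r-1}\cdot p_{r+1}\le Zp_r\cdot p_r$.

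(2) We may take $I=\{1,\dots,k\}$ and $j=N$. The functions
\[
X=|\lambda^{(k)}|=\sum_{i\in I}m_i,\qquad Y=-m_N=|\lambda^{(N-1)}|-|\nu|
\]
are increasing. Put $f=\E[1_A(m|_I)\mid\lambda^{(k)}]$ and $g=1_B(m_N)$, both with values in $[0,1]$. Any strict increase of $\lambda^{(k)}$ raises $X$ by at least $1$, so $X\pm f$ are increasing. Likewise $Y\pm g$ are increasing. For $\sigma=\pm1$, the FKG inequality gives
\[
0\le\Cov(X+f,Y+\sigma g)+\Cov(X-f,Y-\sigma g)=2\Cov(X,Y)+2\sigma\Cov(f,g).
\]
Now $\Cov(X,Y)=\sum_{i\in I}c_{ij}$. Also $\Cov(f,g)=\Cov(1_A(m|_I),g)$, because $m|_I$ and $m_N$ are independent given $\lambda^{(k)}$.
\end{proof}

The next two estimates are the core of the paper. Both hold uniformly in $\nu$ and $N$.

\begin{lemma}\label{L:cov}
Let $z_i\ne z_k$. Let $\mathcal J$ be $\{j:z_j\le z_k\}$ if $z_k<z_i$, and $\{j:z_j\ge z_k\}$ if $z_k>z_i$. Then
\begin{align}
c_{ik}&\le\frac{z_iz_k}{(z_i-z_k)^2},\label{cov1}\\
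c_{ik}\sum_{j\in\mathcal J}\min\Big(\frac{z_j}{z_i},\frac{z_i}{z_j}\Big)&\le\frac{z_iz_k}{(z_i-z_k)^2}\,\Var(m_i).\label{cov2}
\end{align}
\end{lemma}
\begin{proof}
Let $z'$ be the list of variables other than $z_i,z_k$. We first show that
\begin{equation}\label{exact}
c_{ik}=\frac{z_iz_k}{(z_i-z_k)^2}\,(1-R_{ik}),\qquad R_{ik}:=\frac{s_\nu(z_i,z_i,z')\,s_\nu(z_k,z_k,z')}{s_\nu(z_i,z_k,z')^2}.
\end{equation}
By continuity we may assume that the entries of $z'$ are distinct. Put $H(u,v)=(u-v)s_\nu(u,v,z')$. In the bialternant formula, the determinant is an alternating bilinear form in the two columns belonging to $u$ and $v$. This form factors through the two-dimensional quotient by the other columns. Hence $H(u,v)=f(u)g(v)-g(u)f(v)$ for some rational functions $f,g$. It follows that
\[
H\,\partial_u\partial_vH-\partial_uH\,\partial_vH=D(u)D(v),\qquad D:=f'g-fg'.
\]
Here $D(u)=(\partial_uH)(u,u)=s_\nu(u,u,z')$. Dividing by $H^2$ and subtracting $\partial_u\partial_v\log|u-v|=(u-v)^{-2}$ gives \eqref{exact}. Since $R_{ik}>0$, this proves \eqref{cov1}.

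Next we show that $R_{ij}\le R_{ik}$ for $j\in\mathcal J\setminus\{k\}$. By Lemma \ref{L:FKG}(2), all mixed second derivatives of $\log s_\nu$ are nonpositive on $(0,\infty)^N$. Hence
\[
s_\nu(y\vee y')\,s_\nu(y\wedge y')\le s_\nu(y)\,s_\nu(y')\qquad(y,y'\in(0,\infty)^N).
\]
Put $(a,b,c)=(z_i,z_k,z_j)$, and let $T$ be $s_\nu$ as a function of these three variables. Since $b$ lies between $a$ and $c$, the maximum and minimum of $(a,a,c)$ and $(b,c,b)$ are $(a,a,b)$ and $(b,c,c)$ in some order. As $T$ is symmetric,
\[
R_{ij}=\frac{T(a,a,b)\,T(b,c,c)}{T(a,b,c)^2}\le\frac{T(a,a,c)\,T(b,c,b)}{T(a,b,c)^2}=R_{ik}.
\]
Applying \eqref{exact} to the pair $i,j$ now gives $c_{ij}\ge\min(z_j/z_i,z_i/z_j)(1-R_{ik})$ for all $j\in\mathcal J$. We sum over $j$, and use \eqref{sumrule} and the nonnegativity of the remaining terms. This proves \eqref{cov2}.
\end{proof}

\subsection{The divergent case}
\begin{proposition}\label{P:Adiv}
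Assume type A and $S(x)=\infty$. If $P_{\nu(N)}\to P$, then $P=P_\Phi$ for some $\Phi\in\mathcal E(x)$. Consequently every central measure is a mixture of the $P_\Phi$.
\end{proposition}
\begin{proof}
Let $c^N_{ij}$ denote $c_{ij}$ under $P_{\nu(N)}$. By Lemmas \ref{L:LC} and \ref{L:FKG}(1), the variance of $m_i$ under $P_{\nu(N)}$ is bounded by some $v_i<\infty$ independent of $N$. Fix $n$ and put $I=\{1,\dots,n\}$. For $j>n$ define
\[
\eta_j:=\sup_{A,B}\big|\Cov_P\big(1_A(m|_I),1_B(m_j)\big)\big|.
\]
By Lemma \ref{L:FKG}(2), $\eta_j\le\liminf_N\sum_{i\in I}c_{ij}^N$. So \eqref{sumrule} and Fatou's lemma give $\sum_j\eta_j\le\sum_{i\in I}v_i<\infty$.

We claim that there is a sequence of indices $j>n$, possibly constant, with three properties: $\eta_j\to0$; the $x_j$ converge to some $y\in(0,\infty)$; and the laws of $m_j$ under $P$ converge to a probability law $p$.

\emph{Case 1: some interval $[x_k,x_i]$ contains $x_j$ for infinitely many $j$.} The functions $g_N$ are symmetric. So for $x_j\le x_i$ and $r>s$,
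\[
P(m_j=r,m_i=s)=(x_j/x_i)^{r-s}P(m_j=s,m_i=r)\le P(m_j=s,m_i=r).
\]
Thus $m_j$ is stochastically smaller than $m_i$. Similarly it is stochastically larger than $m_k$ when $x_j\ge x_k$. The laws of these $m_j$ are therefore tight, and a subsequence has the three properties.

\emph{Case 2: every interval $[x_k,x_i]$ contains $x_j$ for only finitely many $j$.} Then $\sum\varepsilon_j$ diverges over $\{j:x_j<\min_Ix\}$ or over $\{j:x_j>\max_Ix\}$. The two possibilities are treated alike, so assume the first. Choose $k$ with $x_k<\min_Ix$. Only finitely many $x_j$ lie between $x_k$ and $\min_Ix$, so $\sum_{j:\,x_j\le x_k}x_j=\infty$. By \eqref{cov2}, $c^N_{ik}\to0$ for every $i\in I$. Hence $\eta_k=0$, and the constant sequence $j=k$ works. The claim is proved.

For each $j>n$, the expression $x^{-m}x_j^{-r}P(m|_I=m,\,m_j=r)$ is symmetric in the $n+1$ entries of $(m,r)$. Passing to the limit along our sequence, we see that $g_n(m)h(r)$ is symmetric, where $h(r)=p(r)y^{-r}$. Choose $r$ with $h(r)>0$, and exchange it in turn with each entry of $m$. This gives
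\[
g_n(m)=g_n(r,\dots,r)\prod_{l\le n}\frac{h(m_l)}{h(r)}.
\]
Taking the first marginal shows that $h$ is proportional to $g_1$. Put $\Phi(z)=\sum_rg_1(r)z^r$. Then $\Phi(x_1)=1$, and since the total mass is $1$ we get $\Phi(x_l)<\infty$ and $g_n(m)=\prod_{l\le n}g_1(m_l)/\Phi(x_l)$. This holds for every $n$. By Lemma \ref{L:labels} and Theorem \ref{T:EV}, $\Phi\in\mathcal E(x)$ and $P=P_\Phi$. The last assertion follows from Lemma \ref{L:erg}(1).
\end{proof}

\subsection{The summable case}
\begin{proposition}\label{P:Asum}
Assume type A and $S(x)<\infty$. Then each $\Cent_\theta$ has at most one element.
\end{proposition}
\begin{proof}
Fix a finite set $I$. Let $z$ satisfy $x_i/2\le z_i\le2x_i$ for $i\in I$ and $z_l=x_l$ otherwise. Take a window $J\supset I$ with $M$ so large that $2/M\le z_i\le M/2$ for all such $z$ and all $i\in I$. Let $N\ge\max J$ and $\nu\in\widehat G_N$.

For $0<t\le1$, let $z(t)$ be obtained from $z$ by multiplying the coordinates in $J^-$ by $t$ and those in $J^+$ by $t^{-1}$. Let $\E_t$ refer to the law proportional to $K_\nu(m)z(t)^m=K_\nu(m)z^mt^{-\ell(m)}$. For $i\in I$ and $l\notin J$, the coordinates $z_i$ and $z(t)_l$ differ by a factor of at least $2$. So \eqref{cov1} gives $0\le c_{il}\le4t\varepsilon_l\max(z_i,z_i^{-1})$ at the point $z(t)$. Therefore
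\[
\Big|\frac{d}{dt}\E_t\,m_i\Big|\le\frac1t\sum_{l\notin J,\ l\le N}c_{il}\le4\max(z_i,z_i^{-1})\sum_{l\notin J}\varepsilon_l .
\]
As $t\to0$, the law concentrates on the weights of $V_\nu^{\rm top}$. In the limit $m|_J$ has the law attached to $\ch_{\nu|_J}(z|_J)$. Integrating in $t$ thus bounds the difference between $z_i\partial_i\log\ch_\nu(z)$ and $z_i\partial_i\log\ch_{\nu|_J}(z|_J)$. Integrating once more, from $x$ to $z$, we obtain
\begin{equation}\label{local}
\Big|\log\frac{\ch_\nu(z)}{\ch_\nu(x)}-\log\frac{\ch_{\nu|_J}(z|_J)}{\ch_{\nu|_J}(x|_J)}\Big|\le C_I\sum_{l\notin J}\varepsilon_l ,
\end{equation}
where $C_I$ does not depend on $J$, $N$ or $\nu$.

Now let $\nu(N)\to\theta$. For each $J$ we eventually have $\nu(N)|_J=\theta|_J$, and the right side of \eqref{local} tends to $0$ as $J$ grows. So $\ch_{\nu(N)}(z)/\ch_{\nu(N)}(x)$ converges to a finite limit that depends only on $\theta$. This ratio is the Laplace transform of $m|_I$ under $P_{\nu(N)}$, on a neighborhood of the origin. By the continuity theorem for Laplace transforms and Lemma \ref{L:labels}, $P_{\nu(N)}$ converges to a measure that depends only on $\theta$. By Lemma \ref{L:erg}(1), every element of $\Cent_\theta$ equals this measure.
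\end{proof}

\section{The case of orthogonal and symplectic groups}
In this section the type is B, C or D.

\subsection{The divergent case}
\begin{proposition}\label{P:Bdiv}
If $S(x)=\infty$, then every central measure is a mixture of the $P_\Phi$, $\Phi\in\mathcal E(x)$.
\end{proposition}
\begin{proof}
Let $P$ be central. The subgroup $U(N)\subset G_N$ contains the maximal torus, so each $\ch_\nu$ is a nonnegative combination of Schur polynomials. By Lemma \ref{L:labels}, the law of the labels under $P$ also comes from a central measure of type A for the same $x$. Proposition \ref{P:Adiv} then gives a probability measure $\mu$ on the set $\mathcal E(x)$ of type A such that
\[
g_N(m)=\int\prod_{i\le N}\frac{\varphi_{m_i}}{\Phi(x_i)}\,d\mu(\Phi)\qquad\text{for all }N .
\]
In each of the three types, the Weyl group contains the sign changes of two coordinates. Hence
\[
\int\frac{(\varphi_r^2-\varphi_{-r}^2)^2}{\Phi(x_1)\cdots\Phi(x_4)}\,d\mu=g_4(r,r,r,r)-2g_4(r,r,-r,-r)+g_4(-r,-r,-r,-r)=0 .
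\]
So $\mu$-almost every $\Phi$ satisfies $\Phi(z)=\Phi(1/z)$. The central measures $P$ and $\int P_\Phi\,d\mu$ give the same law to the labels, and therefore coincide.
\end{proof}

\subsection{The summable case}
\begin{proposition}\label{P:Bsum}
If $S(x)<\infty$, then each $\Cent_\theta$ has at most one element.
\end{proposition}
\begin{proof}
Fix a window $J$ and use the notation of Section \ref{S:hw}. Here $J^-$ is empty. The groups $L_N$ have their own weighted branching graph. A path in it is a pair consisting of a finite path for $G(J)$ and a path in the Gelfand--Tsetlin graph with weights $(x_i)_{i\notin J}$.

Let $\nu\in\widehat G_N$. An $(L_{N-1}\times\mathbb T)$-highest vector in $V_\nu^{\rm top}$ is killed by $\mathfrak n_{N-1}^+$, so it is $(G_{N-1}\times\mathbb T)$-highest of the same weight. We may therefore identify the edges into $\nu$ in the graph of $(L_N)$ with some of the edges into $\nu$ in the graph of $(G_N)$, preserving sources and labels. Call these the \emph{top edges}. The paths to $\nu$ that use only top edges have total weight $\ch_\nu^{\rm top}(x)$.

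Let $\Omega^{\rm top}$ be the set of infinite paths that use only top edges, and let $P\in\Cent_\theta$. By Lemma \ref{L:PBW}(1),
\[
P(\Omega^{\rm top})=\lim_{N\to\infty}\E\,\frac{\ch^{\rm top}_{\lambda^{(N)}}(x)}{\ch_{\lambda^{(N)}}(x)}\ge\prod_{\alpha\in\Sigma}(1-x^{-\alpha})>0 .
\]
Under $P(\,\cdot\mid\Omega^{\rm top})$, the probability of a finite top path is its weight times a function of its endpoint. So this conditional measure is central for $(L_N)$, and $\lambda^{(N)}\to\theta$ almost surely under it. It is thus the product of $P_{\theta|_J}$ and a central measure of type A whose vertices converge to $(\theta_i)_{i\notin J}$. By Proposition \ref{P:Asum}, it does not depend on $P$.

It follows that no two elements of $\Cent_\theta$ are mutually singular. If some $P\in\Cent_\theta$ had a tail event of probability strictly between $0$ and $1$, conditioning on this event and on its complement would give two singular elements. So every element of $\Cent_\theta$ is extremal, by Lemma \ref{L:erg}(2). Since $\Cent_\theta$ is convex, it has at most one element.
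\end{proof}

\section{Main theorem}
\begin{theorem}\label{main}
Let $(G_N)$ be any of the four classical series, and let $x$ be any sequence of positive numbers, normalized by $x_i\ge1$ in types B, C, D. Then $\Ch(x)$ is affinely homeomorphic to $\Cent(x)$. Each of its points is the barycenter of a unique probability measure on the extremal points, and these are as follows.
\begin{itemize}
\item[(1)] If $\sum_i\min(x_i,x_i^{-1})=\infty$, then $\Phi\mapsto P_\Phi$ is a homeomorphism from $\mathcal E(x)$ onto the set of extremal points.
\item[(2)] If $\sum_i\min(x_i,x_i^{-1})<\infty$, then for each $\theta\in\Theta(x)$ there is exactly one central measure $P_\theta$ under which $\lambda^{(N)}\to\theta$ almost surely. The map $\theta\mapsto P_\theta$ is a homeomorphism from $\Theta(x)$ onto the set of extremal points. Moreover, $P_{\nu(N)}\to P_\theta$ if and only if $\nu(N)\to\theta$ coordinatewise.
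\end{itemize}
In case (2), and in case (1) for type A, the limit of every convergent sequence $P_{\nu(N)}$ is extremal.
\end{theorem}
\begin{proof}
The first assertions are Proposition \ref{P:KMS} and Lemma \ref{L:erg}(4). Part (1) follows from Propositions \ref{P:prod}, \ref{P:Adiv} and \ref{P:Bdiv}. Part (2) follows from Propositions \ref{P:hw}, \ref{P:Asum} and \ref{P:Bsum}. The last assertion follows from Propositions \ref{P:hw} and \ref{P:Adiv} together with (1).
\end{proof}

The two cases are never homeomorphic: $\Theta(x)$ is totally disconnected, while $\mathcal E(x)$ contains the normalizations of $e^{\gamma(z+1/z)}$, $\gamma\ge0$. In type A with $x_i=q^{-2(i-1)}$, the set $\Theta(x)$ consists of the nondecreasing integer sequences, and we recover \cite[Theorems 3.1 and A.1]{Sato}. For more slowly growing weights, the nature of the boundary can change at a finite temperature.

\begin{corollary}
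Consider the diagonal flow of $U(\infty)$ given by $\mathrm{diag}(1,2,3,\dots)^{\sqrt{-1}t}$, and its $\beta$-KMS states of norm $1$ on every $C^*(U(N))$. For $0<\beta\le1$, the extremal ones are parametrized by the functions \eqref{EV} with $a_l^-=0$ and $a_l^+<1$ for all $l$, up to a scalar. For $\beta>1$, they are parametrized by the nonincreasing sequences of integers.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} with $x_i=i^{-\beta}$.
\end{proof}

\begin{remark}
The list of extremal points is complete in all cases, but two questions about approximation remain when $S(x)=\infty$. We have not given explicit conditions on $\nu(N)$, in the style of \cite{VK}, for the convergence of $P_{\nu(N)}$. In types B, C, D we have not shown that every such limit is extremal.
\end{remark}

\end{document}
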